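\documentclass[a4paper, 12pt, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[vmargin=3.2cm, hmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\BMH}{BMH}
\DeclareMathOperator{\BMC}{BMC}

\title{A Short Proof of the Barcode Formula for Magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Govc and Hepworth proved that, at large scales, the magnitude of a finite
metric space is a signed and weighted count of the bars of its blurred
magnitude homology. We prove their theorem directly from the definitions,
using a geometric series and the rank--nullity theorem. By a separate argument
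we then show that their formula holds at every scale at which its series
converges absolutely.
\end{abstract}

\maketitle

\section{Introduction}

The magnitude of a finite metric space is obtained by inverting a matrix,
but it can also be read from a barcode.
This paper gives an elementary explanation of why the two procedures agree.

\subsection{Background}

\emph{Magnitude}, due to Leinster~\cite{Leinster}, assigns to a finite metric
space $X$ a number $|X|$ measuring its size. It is usually studied for all the
rescalings $tX$, $t>0$, together. Hepworth--Willerton~\cite{HW} and
Leinster--Shulman~\cite{LS} expressed it as the graded Euler characteristic of
\emph{magnitude homology}, and Otter~\cite{Otter} defined a persistent variant
of that theory, the \emph{blurred magnitude homology} $\BMH_\ast(X)$.
A recent account of how the two theories are related is given by
Melodia~\cite{Melodia}.

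Govc and Hepworth~\cite[Theorem~4.9]{GH} proved that, for all large $t$,
\begin{equation}\label{equation-barcode}
	|tX|=\sum_{k=0}^\infty\sum_{i=1}^{m_k}
	(-1)^k(e^{-a_{k,i}t}-e^{-b_{k,i}t}),
\end{equation}
where the $[a_{k,i},b_{k,i})$ for $1\leq i\leq m_k$ are the bars of
$\BMH_k(X)$. This \emph{barcode formula} is the origin of their theory of
persistent magnitude. Their proof, the only earlier one we know of, starts from
the Euler characteristic formula for ordinary magnitude homology. It passes to
the blurred theory by a long exact sequence, and then rearranges a double
series several times.

\subsection{Results}

Let $X$ have $n$ points and least nonzero distance $\delta$. We
prove~\eqref{equation-barcode} whenever $(n-1)e^{-\delta t}<1$, which includes
the range $ne^{-\delta t}<1$ treated in~\cite{GH}.

The idea is to work in one homological degree at a time, where everything is
finite. Integrating the rank--nullity theorem against $te^{-ts}\,ds$ gives an
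identity of non-negative numbers
\[
	c_k=h_k+r_k+r_{k+1},
\]
whose terms measure the chains, the homology and the two boundary maps.
The alternating sum of the $c_k$ is a geometric series for $|tX|$, that of the
$h_k$ is the right hand side of~\eqref{equation-barcode}, and the $r_k$ cancel.
Since $h_k$ and $r_k$ are at most $c_k$, the same identity takes care of
convergence.

The ingredients are known. The geometric series and its range of convergence
are in Leinster's treatment of scattered spaces~\cite[section~2.1]{Leinster}.
The cancellation is the one in the classical Euler--Poincar\'e
formula~\cite[Theorem~2.44]{Hatcher}. Writing the weight of a bar as an
integral is a form of Govc and Hepworth's Laplace transform description of
persistent magnitude~\cite[section~5.5]{GH}, which was developed further by
Lebovici~\cite{Lebovici} and Hacquard--Lebovici~\cite{HL}. Govc and Hepworth
also compare chains with homology for finitely presented
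complexes~\cite[Proposition~5.5]{GH}, a class that excludes the blurred
magnitude complex as soon as $n\geq 2$. Our contribution is to combine these
ideas into a direct proof, in which none of the results just listed is assumed.

Our second result is independent of that proof. It says that if the series
in~\eqref{equation-barcode} converges absolutely for a given $t>0$, then $|tX|$
exists and equals its sum. Some hypothesis is needed, since the series can
diverge.

\subsection{Organisation}

Sections~\ref{section-background} and~\ref{section-bmh} contain the
definitions. Section~\ref{section-proof} contains the whole proof of the
theorem of Govc and Hepworth, and section~\ref{section-scales} treats smaller
scales.

\subsection{Open Questions}

We leave two questions about convergence unsettled.
\begin{itemize}
	\item
	Does~\eqref{equation-barcode} still hold if $|tX|$ exists and the sum
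	over $k$ converges only conditionally?
	\item
	Can the range of $t$ for which the series converges absolutely depend
	on the field of coefficients?
\end{itemize}

\section{Background on persistence modules and magnitude}
\label{section-background}

\subsection{Persistence modules}

Fix a field $\kk$. A \emph{persistence module} $M$ consists of $\kk$-vector
spaces $M(s)$ for $s\in\R$, with compatible linear maps $M(s)\to M(s')$ for
$s\leq s'$. The \emph{interval module} of an interval $J$ is $\kk$ on $J$, with
identity maps, and zero elsewhere. If every $M(s)$ is finite dimensional, then
$M$ is a direct sum of interval modules, and the multiset of intervals is
unique~\cite{CB}. These intervals are the \emph{bars} of $M$, and $\dim M(s)$
is the number of bars containing~$s$.

\subsection{Magnitude of finite metric spaces}

From now on $(X,d)$ is a metric space with $n$ points, $1\leq n<\infty$, and
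$\delta$ is the least distance between distinct points. (If $n=1$, take any
$\delta>0$. For the empty space both sides of~\eqref{equation-barcode} vanish.)
For $t>0$ we write $tX$ for $(X,td)$.

\begin{definition}[Leinster~\cite{Leinster}]
	Let $Z$ be the matrix $(e^{-td(x,y)})_{x,y\in X}$. A \emph{weighting}
	on $tX$ is a vector $w$ such that every entry of $Zw$ is $1$. If there
	is one, the \emph{magnitude} of $tX$ is $|tX|=\sum_x w_x$.
\end{definition}

When $Z$ is invertible there is exactly one weighting, and $|tX|$ is the sum of
the entries of $Z^{-1}$. This is the only case we will meet.

\section{Background on blurred magnitude homology}
\label{section-bmh}

A \emph{path of degree $k$} is a tuple $p=(x_0,\ldots,x_k)$ of points of $X$ in
which adjacent entries differ. Its \emph{length} is
$\ell(p)=\sum_{j=1}^k d(x_{j-1},x_j)$. The paths of degree $k$ form a finite
set $P_k$.

\begin{definition}[Otter~\cite{Otter}]
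	For $s\in\R$, let $\BMC_k(X)(s)$ be the $\kk$-vector space with basis
	$\{p\in P_k:\ell(p)\leq s\}$. Put $\partial_0(s)=0$, and for $k\geq 1$
	define $\partial_k(s)\colon\BMC_k(X)(s)\to\BMC_{k-1}(X)(s)$ by
	\[
		(x_0,\ldots,x_k)\longmapsto
		\sum_{j=0}^k(-1)^j(x_0,\ldots,\widehat{x_j},\ldots,x_k),
	\]
	where a tuple with two equal adjacent entries is read as zero.
	Deleting an entry never increases length, and we obtain an increasing
	family of chain complexes indexed by $s$. Its homology in degree $k$ is
	a persistence module, the \emph{blurred magnitude homology} $\BMH_k(X)$.
\end{definition}

\begin{remark}[The bars in a fixed degree]
	The module $\BMH_k(X)$ is finite dimensional at each $s$ and zero for
	$s<0$. It can change only when $s$ reaches the length of a path in the
	finite set $P_k\cup P_{k+1}$. It therefore has finitely many bars, each
	of the form $[a,b)$ with $0\leq a<b\leq\infty$. We denote them by
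	$[a_{k,i},b_{k,i})$ for $1\leq i\leq m_k$, and we set $e^{-\infty}=0$.
\end{remark}

\section{Magnitude via barcodes}
\label{section-proof}

We can now state the theorem of Govc and Hepworth, with an explicit range of
scales, and prove it.

\begin{theorem}\label{theorem-main}
	Let $t>0$ satisfy $(n-1)e^{-\delta t}<1$. Then $|tX|$ is defined, and
	\[
		|tX|=\sum_{k=0}^\infty\sum_{i=1}^{m_k}
		(-1)^k(e^{-a_{k,i}t}-e^{-b_{k,i}t}).
	\]
	The series converges absolutely.
\end{theorem}

\begin{proof}
Put $\theta=(n-1)e^{-\delta t}$, and consider the non-negative numbers
\begin{gather*}
	c_k=\sum_{p\in P_k}e^{-\ell(p)t},
	\qquad
	h_k=\sum_{i=1}^{m_k}(e^{-a_{k,i}t}-e^{-b_{k,i}t}),
	\\
	r_k=\int_0^\infty\rank(\partial_k(s))\,te^{-ts}\,ds.
\end{gather*}
We prove three equalities in turn:
\[
	|tX|
	\stackrel{1}{=}\sum_{k=0}^\infty(-1)^kc_k
	\stackrel{2}{=}\sum_{k=0}^\infty(-1)^k(h_k+r_k+r_{k+1})
	\stackrel{3}{=}\sum_{k=0}^\infty(-1)^kh_k.
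\]

For step 1, write $Z=I+A$. The diagonal of $A$ is zero, so expanding the matrix
product shows that the entries of $A^k$ sum to $c_k$. The entries of $A$ are
non-negative and its row sums are at most $\theta$, so the row sums of $A^k$
are at most $\theta^k$. Hence $c_k\leq n\theta^k$, and $\sum_k(-1)^kA^k$
converges to an inverse of $Z$. Summing its entries gives the first equality.

For step 2, the rank--nullity theorem gives
\[
	\dim\BMC_k(X)(s)
	=\dim\BMH_k(X)(s)+\rank\partial_k(s)+\rank\partial_{k+1}(s).
\]
All four terms are step functions of $s$ with finitely many steps. The first
counts the intervals $[\ell(p),\infty)$, $p\in P_k$, that contain $s$, and the
second counts the bars that contain $s$. Multiply by $te^{-ts}$ and integrate
over $[0,\infty)$. Since $\int_a^b te^{-ts}\,ds=e^{-at}-e^{-bt}$, the result is
\[
	c_k=h_k+r_k+r_{k+1}.
\]

For step 3, this identity shows that $h_k$ and $r_k$ are at most
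$c_k\leq n\theta^k$. So $\sum_k h_k<\infty$, which is the absolute convergence
claimed, and since $r_0=0$ we have
\[
	\sum_{k=0}^K(-1)^k(r_k+r_{k+1})=(-1)^Kr_{K+1}\longrightarrow 0
	\quad\text{as }K\to\infty.
	\qedhere
\]
\end{proof}

\begin{remark}[Comparison with the original proof]
	The argument in~\cite{GH} begins with a series indexed by lengths, and
	has to turn it into one indexed by degrees and bars. After the long
	exact sequence, this takes two exchanges of infinite sums and a
	summation by parts whose boundary term must be estimated. The series
	above is indexed by degree throughout, so none of these operations
	occurs. Ordinary magnitude homology and its Euler characteristic formula
	are not needed either.
\end{remark}

\section{The barcode formula at smaller scales}
\label{section-scales}

This section asks what happens outside the range of
Theorem~\ref{theorem-main}. We first show that no better bound on $t$ can be
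given in terms of $n$ and $\delta$ alone.

\begin{example}[Equilateral spaces]
	Suppose that $n\geq 2$ and all nonzero distances in $X$ equal $\delta$.
	Then $\BMC_\ast(X)(s)$ is the complex of all paths, truncated to degrees
	$k\leq s/\delta$. The complex of all paths has zero reduced homology,
	because prefixing a fixed point is a contracting homotopy. As
	$\#P_k=n(n-1)^k$, induction shows that its reduced cycles in degree $k$
	have dimension $(n-1)^{k+1}$. The barcode therefore consists of
	$[0,\infty)$ in degree $0$, together with $(n-1)^{k+1}$ copies of
	$[k\delta,(k+1)\delta)$ in each degree $k\geq 0$. With
	$\theta=(n-1)e^{-\delta t}$, the series in~\eqref{equation-barcode} is
	\[
		1+(n-1)(1-e^{-\delta t})\sum_{k=0}^\infty(-\theta)^k,
	\]
	and this converges exactly when $\theta<1$. In particular it diverges
	for $n=4$ and $\delta=t=1$, so one cannot always put $t=1$ in the
	barcode formula.
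\end{example}

For other spaces the series may converge absolutely on a larger range, and
there its sum is always the magnitude. The proof adapts the familiar splitting
of the ordinary magnitude complex by the endpoints of paths (see for
example~\cite{KY}) to paths whose lengths lie in a short interval. Homology
groups attached to intervals of lengths also appear in work of
Ivanov~\cite{Ivanov}.

\begin{theorem}\label{theorem-scales}
	Let $t>0$, and suppose that the series in~\eqref{equation-barcode}
	converges absolutely. Then $Z$ is invertible
	and~\eqref{equation-barcode} holds.
\end{theorem}

\begin{proof}
Write $Lf=\int_\R f(s)\,te^{-ts}\,ds$, and note that replacing $f(s)$ by
$f(s-a)$ multiplies $Lf$ by $e^{-at}$. A path of degree $k$ has length at least
$k\delta$, so each complex $\BMC_\ast(X)(s)$ has finite total dimension. Let
$\chi(s)$ be its Euler characteristic and $\beta(s)$ the total dimension of its
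homology. With $h_k$ as before, monotone and then dominated convergence give
\[
	L\beta=\sum_k h_k<\infty
	\qquad\text{and}\qquad
	L\chi=\sum_k(-1)^kh_k.
\]

The quotient complex $Q(s)=\BMC_\ast(X)(s)/\BMC_\ast(X)(s-\delta)$ has as basis
the paths with length in $(s-\delta,s]$. Deleting the first or last entry of a
path shortens it by at least $\delta$, and so gives zero in $Q(s)$. Thus $Q(s)$
is the direct sum of subcomplexes $Q_{xy}(s)$ spanned by the paths from $x$ to
$y$. Let $f_{xy}(s)$ be the Euler characteristic of $Q_{xy}(s)$. The long exact
sequence of the quotient gives
\[
	|f_{xy}(s)|\leq\dim H_\ast(Q(s))\leq\beta(s)+\beta(s-\delta),
\]
so there is a well-defined matrix $F$ with entries $Lf_{xy}$.

Deleting the first entry is a bijection from the paths of positive degree from
$x$ to $z$ onto the paths to $z$ that start at some $y\neq x$. It lowers degree
by $1$ and length by $d(x,y)$. Consequently all paths cancel in the following
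sum, except for the path $(x)$ when $x=z$:
\[
	\sum_{y\in X}f_{yz}(s-d(x,y))=
	\begin{cases}
		1&\text{if $x=z$ and $0\leq s<\delta$,}\\
		0&\text{otherwise.}
	\end{cases}
\]
Applying $L$ gives $ZF=(1-e^{-\delta t})I$, so $Z$ is invertible. Finally
$\sum_{x,y}f_{xy}(s)=\chi(s)-\chi(s-\delta)$, so the entries of $F$ sum to
$(1-e^{-\delta t})L\chi$. The entries of $Z^{-1}$ therefore sum to $L\chi$,
which is~\eqref{equation-barcode}.
\end{proof}

\begin{example}[Trees]
	Let $X$ be the vertex set of a tree with the shortest path metric, so
	that $\delta=1$. For an integer $l\geq 0$, the complex $Q(l)$ is the
	ordinary magnitude complex in length $l$, with coefficients in $\kk$.
	Hepworth and Willerton~\cite{HW} showed that the corresponding integral
	homology is free, of total rank $n$ for $l=0$ and $2(n-1)$ for $l>0$.
	The long exact sequence then gives $\beta(l)\leq\beta(l-1)+2n$. So
	$\beta$ grows at most linearly, $L\beta$ is finite,
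	and~\eqref{equation-barcode} holds for every $t>0$.
\end{example}

\end{document}
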